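\documentclass{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{xspace}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage[margin=1in]{geometry}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\newcommand{\calS}{{\mathcal S}}
\newcommand{\calI}{{\mathcal I}}
\newcommand{\pt}{{(t)}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\opt}{\mathsf{OPT}}
\newcommand{\Top}{\mathrm{Top}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\etal}{\textit{et~al.}\xspace}
\newcommand{\dom}{\textsf{DOkMed}\xspace}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Constant-factor approximations for dynamic ordered $k$-median\\ and stochastic $k$-server}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

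\begin{abstract}
In \emph{dynamic ordered $k$-median}, $k$ mobile facilities serve a changing set of clients over $T$ time steps, and the objective is the ordered service cost plus $\gamma$ times the distance moved. For constant $T\geq3$, Deng, Li and Rabani gave an $O(\gamma/\epsilon)$-approximation when all weights are at least $\epsilon$, and asked whether the dependence on $\gamma$ and $\epsilon$ is necessary. We show that it is not. For every fixed $T$ we give a polynomial-time algorithm whose approximation factor is an absolute constant, independent of $T$, $\gamma$ and the weights. For the $k$-median objective the running time is polynomial in $T$ as well, and we obtain a constant-factor approximation for \emph{stochastic $k$-server} in general metrics, improving on $O(\log n)$. For general weights and unbounded $T$, we prove that every constant factor is NP-hard.
\end{abstract}

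\section{Introduction}

A clustering problem asks for $k$ centers, or facilities, that are close to a given set of points, or clients, in a metric space. Let $D$ be the vector of distances from the clients to their nearest facilities. The $k$-median objective is the sum of the entries of $D$, and the $k$-center objective is the largest entry. Both are special cases of the \emph{ordered $k$-median} objective $w^\top D^\downarrow$, where $w$ is a non-negative non-increasing weight vector and $D^\downarrow$ lists the entries of $D$ from largest to smallest. This objective admits constant-factor approximations \cite{byrka,cs18,cs19}.

When the clients change over time, solving each step separately may move the facilities much further than necessary. Deng, Li and Rabani \cite{dlr} introduced the following problem, which charges for both service and movement. For multi-sets $Y,Z$ of equal size, $m(Y,Z)$ denotes the minimum total length of a perfect matching between them.

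\begin{definition}
(\dom). An instance of dynamic ordered $k$-median consists of a finite metric space $(X,d)$, an integer $k\geq1$, a coefficient $\gamma>0$ and, for each $t\in[T]$, clients $C_t\subseteq X$, facility locations $F_t\subseteq X$ and a non-increasing vector $w_t\in\mathbb{R}_{\geq0}^{|C_t|}$. A solution is a sequence of multi-sets $A_t\subseteq F_t$ with $|A_t|=k$. Its cost, to be minimized, is
\[
\sum_{t=1}^T w_t^\top\big(d(j,A_t)\big)_{j\in C_t}^\downarrow+\gamma\sum_{t=1}^{T-1}m(A_t,A_{t+1}).
\]
We write $T$-\dom when $T\geq2$ is a fixed constant.
\end{definition}

The main theorem of \cite{dlr} gives the factor $82.66(1+\delta)$ for $T=2$. For constant $T\geq3$ it gives $(82.66+6\gamma/\epsilon)(1+\delta)$, provided that every weight is at least $\epsilon>0$. It gives no guarantee for $T\geq 3$ when some weight is zero, as in the $k$-center objective. Removing the dependence on $\gamma$ and $\epsilon$ is the first open problem in \cite{dlr}. One motivation for it is the next problem, due to Dehghani~\etal\cite{dehghani}.

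\begin{definition}
(Stochastic $k$-server). We are given an $n$-point metric space and distributions $P_1,\dots,P_T$ on it. An algorithm places $k$ servers and then receives independent requests $r_t\sim P_t$ one at a time. It must move a server to each request before seeing the next. Its expected total movement is compared with that of the optimal online algorithm.
\end{definition}

Dehghani~\etal give a $3$-approximation on lines and circles, and an $O(\log n)$-approximation in general metrics. To our knowledge neither this bound nor those of \cite{dlr} have been improved.

\begin{remark}
All input numbers are rational, and ``polynomial'' means polynomial in the input length and $k$. As in \cite{dlr}, the algorithms are randomized and their guarantees hold in expectation.
\end{remark}

\subsection{Our results}

\subsubsection{Constant-factor approximations}

We answer the question of \cite{dlr} with no assumption on $\gamma$ or the weights.

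\begin{theorem}
(Informal; see Theorem~\ref{thm:dom}). There is an absolute constant $C$ such that \emph{$T$-\dom} has a polynomial-time $C$-approximation for every fixed $T$. For the $k$-median objective, the running time is polynomial even when $T$ is part of the input. For $T=2$ the factor can be taken to be $29+\delta$, for any constant $\delta>0$.
\end{theorem}

\begin{theorem}
(Informal; see Theorem~\ref{thm:server}). Stochastic $k$-server has a polynomial-time constant-factor approximation in general metrics.
\end{theorem}

Our constant $C$ is very large, and we have not tried to optimize it.

\subparagraph{Our techniques.}
Apart from the bound for $T=2$, both results come from one rounding theorem (Theorem~\ref{thm:round}). It turns a fractional solution into an integral one and loses only a constant factor in the movement. For every ball $B$ and every time step, the probability that a constant dilation of $B$ has no facility is at most a constant times the amount by which the fractional mass of $B$ falls short of one.

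As in \cite{dlr}, we group the fractional facilities and round a flow through the groups. There the groups are rebuilt in every step, and each rebuilding is charged to the service cost, which produces the term $\gamma/\epsilon$. We keep a group until its members have moved or their local scale has changed, and we charge all rebuilding to the fractional \emph{movement}. The difficulty is that one moving piece of mass can change the local scale of many others, at many scales at once, so a scale-by-scale argument loses a logarithmic factor. Our main technical step, Lemma~\ref{lem:variation}, shows that the total size of all large changes of scale is nevertheless linear in the movement. It rests on a fact about nearest neighbors of moving points (Lemma~\ref{lem:separation}), which we prove by passing tokens between the points.

\subsubsection{Unbounded number of time steps}

For general weights, the restriction on $T$ cannot be dropped.

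\begin{theorem}
(Informal; see Theorem~\ref{thm:hard}). When $T$ is part of the input, \emph{\dom} is NP-hard to approximate within any constant factor, already for the $k$-center objective.
\end{theorem}

\subparagraph{Our techniques.}
We reduce from Label Cover. Each constraint becomes a cluster with one facility fewer than it has points, and the uncovered point selects a way to satisfy the constraint. The time steps count the distinct labels selected, as in the MinRep problem \cite{kortsarz}.

\subsection{Related work}

The first approximation for ordered $k$-median, with factor $O(\log n)$, is due to Aouad and Segev \cite{aouad}. Constant factors were obtained by Byrka~\etal\cite{byrka} and by Chakrabarty and Swamy \cite{cs18}, who later reached $5+\epsilon$ \cite{cs19}. Our reduction from ordered costs to linear costs follows the threshold guessing of these papers, in the form used in \cite{cs19}. Rounding first to a half-integral solution is an idea of Charikar~\etal\cite{cgts}, and our bound for $T=2$ uses the bundles and pairs of Charikar and Li \cite{cl}.

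With the $k$-median objective, \dom is also known as facility reallocation. Fotakis~\etal\cite{fotakis} study it on the line. Coester, Huang and Mitzenmacher \cite{chm} reduce its online version in general metrics to $k$-server. They obtain an $O(k)$-competitive algorithm for all monotone norms and, from a recently announced $k$-server bound, an $O(\log^2k)$-competitive algorithm for $k$-median. For stochastic $k$-server with \emph{identical} distributions, fixed centers are within a constant of the optimal online algorithm, and Christou \cite{christou} shows that they are $O(\log k)$-competitive against the offline optimum. We allow the distributions to differ, and we compare with the online optimum.

The earlier rounding schemes closest to ours are those of Buchbinder, Levin and Yang \cite{bly}. They also keep a cluster until a constant amount of fractional mass has left it. Their schemes work online and count changes of centers instead of distance, but they open more than $k$ centers and lose a factor logarithmic in the aspect ratio.

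\subsection{Organization}

Section~\ref{sec:alg} contains the rounding theorem and its applications, with two longer proofs deferred to Section~\ref{sec:missing}. Section~\ref{sec:hard} proves the hardness result, and Section~\ref{sec:future} lists open problems.

\section{A constant approximation for \dom}\label{sec:alg}

Throughout, $B(v,r)$ is the closed ball of radius $r$ around $v$, and $a^+=\max\{a,0\}$. Unless stated otherwise, $O(\cdot)$ hides absolute constants.

\subsection{LP relaxation}

We use the relaxation of \cite{dlr}, with cost functions $\varphi_{tj}$ that will be chosen in Section~\ref{sec:analysis}. The variables $x$, $y$ and $z$ describe assignment, opening and movement, and all are non-negative.
\begin{alignat*}{2}
\min\quad&\sum_{t=1}^T\sum_{j\in C_t}\sum_{i\in F_t}\varphi_{tj}(d(i,j))\,x_{ij}^\pt+\gamma\sum_{t=1}^{T-1}\sum_{i\in F_t}\sum_{i'\in F_{t+1}}d(i,i')\,z_{ii'}^\pt\tag{LP}\label{lp}\\
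\text{s.t.}\quad&\sum_{i\in F_t}x_{ij}^\pt=1,\qquad \sum_{i\in F_t}y_i^\pt=k,\qquad x_{ij}^\pt\leq y_i^\pt&\quad&\forall t\in[T],\ i,\ j\\
&\sum_{i'\in F_{t+1}}z_{ii'}^\pt=y_i^\pt,\qquad\sum_{i\in F_t}z_{ii'}^\pt=y_{i'}^{(t+1)}&&\forall t\in[T-1],\ i,\ i'.
\end{alignat*}

The vector $z$ is a flow of value $k$ through the layers $F_1,\dots,F_T$. Decompose it into polynomially many paths, and split any path of value more than one into copies. The result is a \emph{particle system}: a finite set $P$ in which each particle $p$ has a rational mass $\mu(p)\in(0,1]$ and positions $p_t\in F_t$, and the total mass is $k$. We write $y^\pt(S)$ for the mass located in $S\subseteq X$ at time $t$. The \emph{movement} of the system is
\[
M=\sum_{p\in P}\mu(p)\sum_{t=1}^{T-1}d(p_t,p_{t+1}),
\]
so $\gamma M$ is the second term of \eqref{lp}. Our goal is the following theorem, in which the clients and $\gamma$ play no role.

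\begin{theorem}\label{thm:round}
There are an absolute constant $c_1$ and a polynomial-time randomized algorithm that, given a particle system, returns multi-sets $A_t\subseteq F_t$ of size $k$ with $\E\big[\sum_t m(A_t,A_{t+1})\big]\leq c_1M$ and
\[
\Pr[d(v,A_t)>c_1r]\leq10\big(1-y^\pt(B(v,r))\big)^+\qquad\text{for all }t\in[T],\ v\in X,\ r\geq0.
\]
\end{theorem}

\subsection{Consolidating the fractional solution}

The main step is deterministic. It gathers mass onto single points while increasing the movement only by a constant factor.

\begin{lemma}\label{lem:consolidate}
There is an absolute constant $c_0\geq1$ with the following property. Given a particle system with $k\geq2$, one can compute in polynomial time new positions $p'_t\in F_t$ whose movement is at most $c_0M$. Moreover, whenever $y^\pt(B(v,r))\geq0.9$, the ball $B(v,c_0r)$ contains either
\begin{enumerate}[(a)]
\item a point whose new mass at time $t$ is at least $\min\{1,y^\pt(B(v,r))\}$, or
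\item two points whose new masses at time $t$ both exceed $1/2$.
\end{enumerate}
\end{lemma}

The rest of this subsection proves the lemma. We fix $K=128$.

\subparagraph{Scales and epochs.}
The \emph{scale} of $v$ at time $t$ is its average distance to the nearest $1.6$ units of mass,
\[
b_t(v)=\frac1{1.6}\int_0^\infty\big(1.6-y^\pt(B(v,r))\big)^+\,dr.
\]
It is finite because $k\geq2$. The triangle inequality, the definition and Markov's inequality give, respectively,
\begin{equation}\label{eq:scale}
|b_t(u)-b_t(v)|\leq d(u,v),\qquad y^\pt(B(v,r))<1.6\ \text{ for }r<b_t(v),\qquad y^\pt\big(B(v,20b_t(v))\big)\geq1.52.
\end{equation}
We abbreviate $b_t(p_t)$ to $b_t(p)$. The following lemma is proved in Section~\ref{sec:missing}.

\begin{lemma}\label{lem:variation}
For each $p\in P$, let $\calI_p$ be a family of time intervals $[s,t]$, $s<t$, with disjoint interiors. Then
\[
\sum_{p\in P}\mu(p)\sum_{[s,t]\in\calI_p}\Big(\big(b_t(p)-64b_s(p)\big)^++\big(b_s(p)-64b_t(p)\big)^+\Big)=O(M).
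\]
\end{lemma}

We cut the lifetime of each particle $p$ into \emph{epochs}, the first starting at time $1$. An epoch $\sigma$ that starts at time $s$ has \emph{anchor} $a(\sigma)=p_s$ and \emph{label} $\lambda(\sigma)=b_s(p)$. It contains the times $t=s,s+1,\dots$ for as long as
\begin{equation}\label{eq:epoch}
d(p_t,a(\sigma))\leq K^{-12}\lambda(\sigma)\qquad\text{and}\qquad K^{-1}\lambda(\sigma)\leq b_t(p)\leq K\lambda(\sigma).
\end{equation}
The next epoch starts at the first time at which \eqref{eq:epoch} fails.

A \emph{segment} is a sub-interval of an epoch. It inherits the particle, mass, anchor and label of the epoch, and it is \emph{live} at the times it contains. The \emph{price} of a segment $\sigma$ is $\mu(\sigma)\lambda(\sigma)$, counted once if $\sigma$ starts after time $1$ and once more if it ends before time $T$. Let $\Pi(\calS)$ be the total price of a family $\calS$ of segments.

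\begin{lemma}\label{lem:price}
The total price of all epochs is $O(M)$.
\end{lemma}
\begin{proof}
Consider consecutive epochs of $p$ that start at times $s$ and $t$ and have labels $\lambda$ and $\lambda'$. We must pay $\mu(p)(\lambda+\lambda')$. If $\lambda/K\leq\lambda'\leq K\lambda$, then $p$ has traveled more than $K^{-12}\lambda$ during $[s,t]$, and its own movement pays. Otherwise one label is more than $128$ times the other, so $\lambda+\lambda'\leq4\big((\lambda'-64\lambda)^++(\lambda-64\lambda')^+\big)$, and Lemma~\ref{lem:variation} applies.
\end{proof}

\subparagraph{Teams.}
Let $\calS$ be a family of segments in which those of the same particle are disjoint. For a parameter $\alpha>0$ and $\sigma\in\calS$, put
\[
N(\sigma)=\big\{\sigma'\in\calS:\ d(a(\sigma),a(\sigma'))\leq\alpha\lambda(\sigma),\ \ K^{-3}\lambda(\sigma)\leq\lambda(\sigma')\leq K^3\lambda(\sigma)\big\}.
\]
This set does not depend on time. Algorithm~\ref{alg:pack} packs segments into \emph{teams}. A team is \emph{active} from the step in which it is formed until the step before it is disbanded, and it never gains members. A segment is \emph{free} if it is live and belongs to no active team.

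\begin{algorithm}[hbt!]
\caption{PACK$(\calS,\alpha,\theta)$}\label{alg:pack}
\DontPrintSemicolon
\SetKwInOut{Input}{Input}
\SetKwInOut{Output}{Output}
\Input{segments $\calS$, a radius parameter $\alpha$, a threshold $\theta\in[0.5,0.85]$}
\Output{teams, each with a center, a label and an interval of activity}
\For{$t=1,\dots,T$}{
disband every active team whose live members have total mass at most $\theta$\;
$\theta_t\leftarrow\theta+0.01$ if $t=1$, and $\theta_t\leftarrow\theta+0.02$ otherwise\;
\While{the free segments in some $N(\sigma)$ have total mass at least $\theta_t$}{
form a team $U$ from an inclusion-minimal set of them with mass at least $\theta_t$\;
give $U$ the center $a(\sigma)$ and the label $\lambda(U)=\lambda(\sigma)$\;}}
\end{algorithm}

We call the formation of a team after time $1$, or the disbanding of a team, an \emph{event}. The \emph{size} of the event is the label of the team.

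\begin{lemma}\label{lem:pack}
After each step of Algorithm~\ref{alg:pack}, the active teams are disjoint, the live mass of each lies in $(\theta,2]$, and the free mass in each $N(\sigma)$ is less than $\theta+0.02$. The total size of all events is $O(\Pi(\calS))$.
\end{lemma}
\begin{proof}
The first sentence is immediate, using $\mu(p)\leq1$ for the upper bound on the mass.

If $U$ is disbanded, then members of total mass at least $0.01$ have ended, before time $T$, while $U$ was active. Their labels are at least $K^{-3}\lambda(U)$, and each segment ends in at most one team. Hence the labels of the disbanded teams sum to some $\Lambda\leq100K^3\Pi(\calS)$. This bounds both events of every disbanded team.

Now let $U$ be formed after time $1$ and never disbanded. It has mass at least $\theta+0.02$. Its members that were free at the end of step $1$ have mass less than $\theta+0.01$, since they lie in one set $N(\sigma)$. So members of mass at least $0.01$ either start after time $1$ or belonged to a team that was formed at time $1$ and later disbanded. Over all segments of these two kinds, $\sum\mu(\sigma')\lambda(\sigma')\leq\Pi(\calS)+2K^3\Lambda$. The teams that are never disbanded are disjoint, so the labels of all such $U$ sum to at most $100K^3(\Pi(\calS)+2K^3\Lambda)$.
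\end{proof}

\subparagraph{Cores and halos.}
We first handle mass that is concentrated far below its scale. Run Algorithm~\ref{alg:pack} on the epochs with positive label, with $\alpha=K^{-9}$ and $\theta=0.85$, and call the resulting teams \emph{cores}. The \emph{halo} of an active core with center $c$ and label $\lambda$ is the set of particles whose current epoch $\sigma$ satisfies
\[
d(a(\sigma),c)\leq K^{-5}\lambda\qquad\text{and}\qquad K^{-6}\lambda\leq\lambda(\sigma)\leq K^6\lambda.
\]
It contains the live members of the core. While the core is active, a particle enters or leaves the halo only when it changes epoch.

\begin{lemma}\label{lem:halo}
At every time $t$ the following hold.
\begin{enumerate}[(1)]
\item The halo of a core with center $c$ and label $\lambda$ lies in $B(c,2K^{-5}\lambda)$ and has mass in $(0.85,1.6)$. Halos of distinct active cores are disjoint.
\item If $y^\pt(B(v,r))\geq0.9$ and $r<K^{-11}b_t(v)$, then one halo contains all the particles in $B(v,r)$.
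\end{enumerate}
\end{lemma}
\begin{proof}
(1) By \eqref{eq:epoch}, a particle of the halo is within $K^{-6}\lambda$ of its anchor, and hence within $2K^{-5}\lambda$ of $c$. A live member $p$ of the core has $b_t(p)\geq K^{-4}\lambda$. Therefore $b_t(c)\geq K^{-4}\lambda-2K^{-5}\lambda>6K^{-5}\lambda$, and \eqref{eq:scale} shows that $B(c,6K^{-5}\lambda)$ has mass less than $1.6$. If the halo met the halo of another core with label at most $\lambda$, then this ball would contain the live members of both cores. Their total mass exceeds $1.7$, a contradiction.

(2) Let $b=b_t(v)>0$, and let $S$ be the set of current epochs of the particles in $B(v,r)$. These particles have scales in $[b/2,2b]$. So the labels in $S$ lie in $[b/(2K),2Kb]$, and the anchors are within $3K^{-11}b$ of $v$. For $\sigma,\sigma'\in S$, the labels thus differ by a factor of at most $4K^2\leq K^3$, and the anchors are at distance at most $6K^{-11}b\leq K^{-9}\lambda(\sigma)$. That is, $S\subseteq N(\sigma)$ for every $\sigma\in S$.

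Since $S$ has mass at least $0.9>0.87$, Lemma~\ref{lem:pack} shows that some $\sigma\in S$ belongs to an active core, say with center $c$ and label $\lambda$. Every $\sigma'\in S$ then has its label in $[K^{-6}\lambda,K^6\lambda]$, and its anchor within $K^{-9}\lambda+K^{-9}\lambda(\sigma)\leq K^{-5}\lambda$ of $c$.
\end{proof}

Each halo needs a representative that follows its densest part, which may be far smaller than $\lambda$. The next lemma, proved in Section~\ref{sec:missing}, provides one.

\begin{lemma}\label{lem:rep}
Let $c\in X$ and $\lambda>0$. For each $t$ in an interval of times, let $H_t\subseteq P$ be a set of particles with $0.85\leq\mu(H_t)<1.6$, located in $B(c,\lambda)$ at time $t$. Put
\[
\Delta_t=\sum_{p\in H_t\cap H_{t+1}}\mu(p)\,d(p_t,p_{t+1})+\lambda\cdot\mu(H_t\mathbin{\triangle}H_{t+1}).
\]
In polynomial time one can choose points $u_t\in\{p_t:p\in H_t\}$ such that $\sum_td(u_t,u_{t+1})=O(\sum_t\Delta_t)$, and $d(v,u_t)\leq245r$ whenever the particles of $H_t$ in $B(v,r)$ have mass at least $0.85$.
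\end{lemma}

We apply it to the halo of each core, over the interval in which the core is active. Summed over all cores, the first terms of $\Delta_t$ are at most $M$, because halos are disjoint. The second terms are at most $K^6$ times the price of the epochs. So the representatives of the halos travel $O(M)$ in total.

\subparagraph{Cells.}
A \emph{piece} is a maximal sub-interval of an epoch during which the particle is in no halo. An end of a piece that is not an end of its epoch is caused by an event of a core. An event of size $\lambda$ affects mass less than $1.6$, with labels at most $K^6\lambda$. By Lemmas~\ref{lem:price} and~\ref{lem:pack}, the total price of the pieces is therefore $O(M)$.

Run Algorithm~\ref{alg:pack} on the pieces, with $\alpha=K^2$ and $\theta=1/2$, and call the resulting teams \emph{cells}. At a given time we identify a cell with the particles of its live members. The members that are live for as long as the cell is active have mass more than $1/2$. Among them, the one that travels least in this period is the representative of the cell. By averaging, the representatives of the cells travel at most $2M$ in total.

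\begin{proof}[Proof of Lemma~\ref{lem:consolidate}]
At each time, the halos and cells are disjoint sets of particles, which we call \emph{groups}. Each group has mass in $(1/2,2]$. Let $p'_t$ be the position of the representative of the group containing $p$, and let $p'_t=p_t$ if $p$ is in no group. In both cases $p'_t\in F_t$.

Give each group the label $\lambda$ of its team. The group has diameter $O(\lambda)$, and the labels of its particles are within a factor $K^6$ of $\lambda$. So if $\sigma$ is the current epoch of $p$, then
\begin{equation}\label{eq:shift}
d(p_t,p'_t)=O(\lambda(\sigma)).
\end{equation}

\emph{Movement.} Consider $p$ between times $t$ and $t+1$. If it is in no group at both times, it moves as before. If it stays in the same group, it moves with the representative; since groups have mass at most $2$, these moves cost $O(M)$ in total. In every other case, \eqref{eq:shift} bounds its move by $d(p_t,p_{t+1})$ plus a constant times its labels at $t$ and $t+1$. In such a case either $p$ changes epoch, or a group containing $p$ is formed or disbanded. The first kind costs $O(M)$ by Lemma~\ref{lem:price}. The second costs a constant times the total size of the events of cores and cells, which is $O(M)$ by Lemma~\ref{lem:pack}.

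\emph{Coverage.} Let $y^\pt(B(v,r))\geq0.9$. If $r<K^{-11}b_t(v)$, then by Lemma~\ref{lem:halo} all particles in the ball lie in one halo. By Lemma~\ref{lem:rep} its representative is within $245r$ of $v$, which gives (a).

Suppose instead that $b_t(v)\leq K^{11}r$. Start with $v'=v$. While some $u\in B(v',20b_t(v'))$ has $b_t(u)<b_t(v')/2$, replace $v'$ by $u$. This process stops, and at the end $d(v,v')\leq40b_t(v)$ and $b:=b_t(v')\leq b_t(v)$.

Let $W$ be the set of particles in $B(v',20b)$, so that $\mu(W)\geq1.52$ by \eqref{eq:scale}. Their scales lie in $[b/2,21b]$, their labels lie in $[b/(2K),21Kb]$, and their anchors are within $21b$ of $v'$. Two of these labels differ by a factor of at most $42K^2\leq K^3$. Two of these anchors are at distance at most $42b$, which is at most $K^2$ times either label. Hence the current pieces of the particles of $W$ outside the halos all lie in one set $N(\sigma)$. By Lemma~\ref{lem:pack}, the particles of $W$ in no group have mass less than $0.52$.

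So more than one unit of mass of $W$ lies in groups. By \eqref{eq:shift}, the representatives of these groups are within $O(b_t(v))=O(r)$ of $v$. If they are all at one point, we get (a). Otherwise we get (b).
\end{proof}

\subsection{Flow-based LP rounding}

Flow polytopes with integral lower and upper capacities are integral, and a point in such a polytope can be written as a convex combination of integral flows in polynomial time \cite{schrijver}. So, given a fractional flow of integral value, we can sample an integral flow of the same value in which the flow on every link is rounded up or down and keeps its expectation.

We apply this to a particle system, with all masses multiplied by $N\in\{1,2\}$. The network has one link for each pair $(i,t)$ with $i\in F_t$, and links between consecutive layers for the moves. We obtain $Nk$ trajectories of expected total length $NM$. The number of them at $i$ at time $t$ is $\lfloor Ny_i^\pt\rfloor$ or $\lceil Ny_i^\pt\rceil$, with expectation $Ny_i^\pt$.

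\begin{proof}[Proof of Theorem~\ref{thm:round}]
If $k=1$, follow a single particle chosen with probability equal to its mass. If $k\geq2$, do the following.
\begin{enumerate}[Step 1.]
\item Apply Lemma~\ref{lem:consolidate}, and round the result with $N=2$. Regard the $2k$ trajectories as a particle system $\widehat P$ in which every mass is $1/2$.
\item Apply Lemma~\ref{lem:consolidate} to $\widehat P$, and round the result with $N=1$. Let $A_t$ be the positions of the $k$ trajectories at time $t$.
\end{enumerate}
Put $c_1=c_0^2$. The expected movement is at most $c_1M$.

Fix $t$, $v$ and $r$, and let $g=(1-y^\pt(B(v,r)))^+$. There is nothing to prove if $g>0.1$, so assume $g\leq0.1$. In Step 1, case (a) of Lemma~\ref{lem:consolidate} gives a point in $B(v,c_0r)$ that receives at least two trajectories with probability at least $1-2g$. Case (b) gives two points that each receive at least one. So with probability at least $1-2g$, the system $\widehat P$ has mass at least $1$ in $B(v,c_0r)$.

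When this happens, the consolidation in Step 2 produces a point in $B(v,c_0^2r)$ of mass more than $1/2$. All masses are multiples of $1/2$, so its mass is at least $1$, and it belongs to $A_t$.
\end{proof}

\subsection{Analysis}\label{sec:analysis}

Call an algorithm a \emph{$\rho$-rounding} if it maps every feasible solution of \eqref{lp} to multi-sets $A_t$ with $\E[\sum_tm(A_t,A_{t+1})]\leq\rho M$ and
\begin{equation}\label{eq:excess}
\E\big[(d(j,A_t)-\rho h)^+\big]\leq\rho\sum_{i\in F_t}x_{ij}^\pt(d(i,j)-h)^+\qquad\text{for all }t\in[T],\ j\in C_t,\ h\geq0.
\end{equation}

\begin{lemma}\label{lem:rho}
There is a polynomial-time $10c_1$-rounding. For $T=2$ there is a polynomial-time $29$-rounding.
\end{lemma}
\begin{proof}
Fix $t$, and let $D_j\geq0$ be a random variable with $\Pr[D_j>r]=(1-y^\pt(B(j,r)))^+$. Since $x_{ij}^\pt\leq y_i^\pt$, this probability is at most $\sum_{i\notin B(j,r)}x_{ij}^\pt$. So $\E[(D_j-h)^+]$ is at most the sum in \eqref{eq:excess}. Theorem~\ref{thm:round} gives
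\[
\E\big[(d(j,A_t)-c_1h)^+\big]=c_1\int_h^\infty\Pr[d(j,A_t)>c_1r]\,dr\leq10c_1\,\E[(D_j-h)^+],
\]
which proves the first claim.

For $T=2$ we build the structure of \cite{cl} at each of the two times. Let $a_j=\E[D_j]$. Scan the clients by non-decreasing $a_j$, and keep $j$ unless a client already kept is within $4a_j$ of it. For a kept client $j$, let $R_j$ be half the distance to the nearest other kept client, or $\infty$ if there is none. Then $R_j>2a_j$, so the open balls of radius $R_j$ around the kept clients are disjoint and have mass at least $1/2$. Repeatedly pair the two closest unpaired kept clients.

The balls $B(j,r)$ with $j$ kept and $r<R_j$, together with the union of the two open balls of each pair, form a laminar family. As in \cite{dlr}, attach the trees of the two families to the two sides of the flow $z^{(1)}$, and round this flow. The expected movement is at most $M$, and every set in either family receives its mass rounded up or down, with the right expectation. In particular, every pair receives a facility.

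Let $j$ be kept, and let $j^*$ be its nearest kept client. The first pair that involves $j$ or $j^*$ consists of two clients at distance at most $2R_j$, and both of their radii are at most $R_j$. So $d(j,A_t)\leq5R_j$ always. For $r<R_j$, the ball $B(j,r)$ is empty with probability $\Pr[D_j>r]$. Hence $d(j,A_t)$ is stochastically dominated by $5D_j$; this also holds when $R_j=\infty$.

Any client $j'$ has a kept client $j$ within $4a_{j'}$, and $D_j$ is dominated by $D_{j'}+4a_{j'}$. So $d(j',A_t)$ is dominated by $5D_{j'}+24a_{j'}$. By Jensen's inequality,
\[
\E\big[(d(j',A_t)-29h)^+\big]\leq5\,\E[(D_{j'}-h)^+]+24(a_{j'}-h)^+\leq29\,\E[(D_{j'}-h)^+].\qedhere
\]
\end{proof}

Let $N_t$ be the number of indices $\ell<|C_t|$ with $w_{t\ell}>w_{t,\ell+1}$, and let $Q=\sum_t\min\{N_t,\log_2|C_t|\}$, where the sum is over the steps with $C_t\neq\emptyset$.

\begin{theorem}\label{thm:dom}
There are an absolute constant $C$ and a $C$-approximation algorithm for \emph{\dom} with running time $2^{O(Q)}\cdot\poly$. This is polynomial when $T$ is constant, and also for arbitrary $T$ when each $w_t$ has equal entries. For $T=2$ and every constant $\delta>0$, there is a polynomial-time $(29+\delta)$-approximation.
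\end{theorem}
\begin{proof}
Fix a constant $\eta\in(0,1]$. We show that a $\rho$-rounding yields the factor $\rho(1+\eta)(1+2\eta)$ in the stated time. The theorem then follows from Lemma~\ref{lem:rho}.

Let $\Top_\ell(D)$ be the sum of the $\ell$ largest entries of $D$. We use the standard inequality
\begin{equation}\label{eq:top}
\Top_\ell(D)\leq\ell h+\sum_j(D_j-h)^+,
\end{equation}
which is tight when $h$ is the $\ell$-th largest entry. The service cost at time $t$ is $\sum_\ell(w_{t\ell}-w_{t,\ell+1})\Top_\ell$, where $w_{t,|C_t|+1}=0$. Round each $\ell$ up to the next number that equals $|C_t|$ or has the form $\lfloor(1+\eta)^s\rfloor$ with $s$ an integer. This multiplies the cost of any solution by a factor in $[1,1+\eta]$. After merging equal terms, the total service cost is a sum of terms $\beta_q\Top_{\ell_q}$ with $\beta_q>0$, where term $q$ belongs to time $t_q$. The set $I$ of terms with $\ell_q<|C_{t_q}|$ has size $O(Q/\eta)$.

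Fix an optimal solution for the modified objective, and let $\opt'$ be its cost. Let $o_q$ be its $\ell_q$-th largest service distance at time $t_q$, so that $\sum_q\beta_q\ell_qo_q\leq\opt'$. Guess $Z\in[\opt',2\opt']$ among zero and polynomially many powers of two. Put $h_q=0$ if $q\notin I$ or $Z=0$. Otherwise, guess the threshold $h_q$ for which $\beta_q\ell_qh_q$ is $\beta_q\ell_qo_q$ rounded up to a multiple of $\eta Z/|I|$. The multipliers are non-negative integers with sum at most $|I|(1+1/\eta)$, so for fixed $\eta$ there are $2^{O(Q)}$ choices.

For each guess, solve \eqref{lp} with $\varphi_{tj}(r)=\sum_{q:t_q=t}\beta_q(r-h_q)^+$, and let $V$ be its optimum plus $\sum_q\beta_q\ell_qh_q$. For the correct guess, evaluate \eqref{lp} at the optimal solution. Using $h_q\geq o_q$ for $q\in I$ and the equality case of \eqref{eq:top}, we get
\[
V\leq\opt'+\sum_{q\in I}\beta_q\ell_q(h_q-o_q)\leq\opt'+\eta Z\leq(1+2\eta)\opt'.
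\]
Apply the $\rho$-rounding to the guess with the smallest $V$. By \eqref{eq:top} with $h=\rho h_q$, and by \eqref{eq:excess}, the expected cost is at most $\rho V\leq\rho(1+\eta)(1+2\eta)\opt$.
\end{proof}

For the $k$-center objective, $N_t\leq1$, so the running time is $2^{O(T)}\cdot\poly$. We now turn to stochastic $k$-server, using the reduction to non-adaptive algorithms from \cite{dehghani}.

\begin{theorem}\label{thm:server}
Stochastic $k$-server has a polynomial-time $30c_1$-approximation in every finite metric space.
\end{theorem}
\begin{proof}
Consider \eqref{lp} with $F_t=C_t=X$, $\gamma=1$ and $\varphi_{tj}(r)=2P_t(j)\,r$. Let $B_t$ be the configuration of the optimal online algorithm just before request $t$, and let $\opt$ be its expected cost. Then $\E[\sum_tm(B_t,B_{t+1})]\leq\opt$ and $\E[\sum_td(r_t,B_t)]\leq\opt$. The random sequence $(B_t)$ defines an integral solution of \eqref{lp}. Since $B_t$ is independent of $r_t$, the expectation of this solution has value at most $3\opt$.

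Round an optimal solution of \eqref{lp} by Lemma~\ref{lem:rho}. At time $t$, move the servers to $A_t$, send the nearest one to $r_t$, and bring it back. By \eqref{eq:excess} with $h=0$, the expected cost is at most $10c_1\cdot3\opt$.
\end{proof}

\begin{remark}
A prescribed initial configuration of $k$ distinct points can be imposed by fixing $y^{(1)}$ in \eqref{lp}. Theorem~\ref{thm:round} with $r=0$ shows that the rounding preserves it.
\end{remark}

\subsection{Missing proofs}\label{sec:missing}

We derive Lemma~\ref{lem:variation} from a statement about unweighted points. Suppose that finitely many points move along continuous piecewise linear trajectories in a normed space. A \emph{separation} $e$ consists of a point $p_e$, an interval $[s_e,t_e]$ and a \emph{radius} $R_e>0$, such that some other point is within $R_e/64$ of $p_e$ at time $s_e$, and all other points are at distance at least $R_e$ from $p_e$ at time $t_e$.

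\begin{lemma}\label{lem:separation}
Let $L$ be the total length of the trajectories. Consider a finite family of separations in which those of the same point have intervals with disjoint interiors. Then $\sum_eR_e\leq340L$.
\end{lemma}
\begin{proof}
Round every radius down to a power of two, which loses a factor of at most $2$. Then advance $s_e$ to the last time in $[s_e,t_e]$ at which another point is within $R_e/32$ of $p_e$. Now:
\begin{enumerate}[(i)]
\item The distance from $p_e$ to its nearest neighbor equals $R_e/32$ at time $s_e$, and it is at least $R_e/32$ throughout $[s_e,t_e]$.
\end{enumerate}
The separations in which $p_e$ travels more than $R_e/10$ have total radius at most $10L$; discard them. Split the rest into five classes according to $\log_2R_e\bmod5$. It suffices to bound the total radius of one class by $32L$, because $2(10+5\cdot32)=340$. Within a class, unequal radii differ by a factor of at least $32$. Moreover:
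\begin{enumerate}[(i)]
\setcounter{enumi}{1}
\item If $R_e=R_f=R$ and $p_e\neq p_f$, then $p_e$ and $p_f$ are at distance at least $0.8R$ at every time that lies in both intervals.
\end{enumerate}
Indeed, they are at distance at least $R$ at time $\min\{t_e,t_f\}$, and each travels at most $R/10$ in its interval.

\emph{Tokens.} At time $s_e$ we create a token, also called $e$, and give it to a nearest neighbor of $p_e$. We call $p_e$ the \emph{owner} of the token. The token is always held by a point other than its owner, and its \emph{length} $|e|$ is the distance between the two. A token is \emph{retired} when its length reaches $R_e/4$, or earlier by the rule below. This happens before time $t_e$, so each point owns at most one token at a time. We will maintain $|e|\leq R_e/3$, which has two consequences.
\begin{enumerate}[(i)]
\setcounter{enumi}{2}
\item Two tokens held by the same point have different radii. Otherwise their owners would be within $2R/3$ of each other, contrary to (ii).
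\item If the owner of a token $e$ holds a token $f$, then $R_f\geq32R_e$. Indeed, (i) gives $R_f/3\geq|f|\geq R_e/32$, so $R_f>R_e/32$, and (ii) excludes $R_f=R_e$.
\end{enumerate}

We ensure that each point holds at most one token. Tokens are created one at a time and are initially unmarked. If a creation leaves a point with two tokens, we start a \emph{cascade} of the following steps.
\begin{quote}
Let $e$ and $f$ be the two tokens, with $R_e<R_f$. If $e$ is unmarked, $p_e$ holds no token and $|e|\geq R_e/8$, then retire $e$. Otherwise pass $f$ to $p_e$ and mark $e$. If $p_e$ now holds two tokens, repeat the step at $p_e$.
\end{quote}
Call $e$ the \emph{pivot} of the step. When the cascade is over, we retire every token whose length is at least a quarter of its radius.

Passing $f$ to $p_e$ increases $|f|$ by at most $|e|\leq R_e/3$; we call $|e|$ the \emph{cost} of the pass. By (iv), the radii of successive pivots grow by a factor of at least $32$. So the cascade terminates, and the passes whose pivots have radius less than $R$ cost at most $\frac R3\sum_{i\geq1}32^{-i}<R/64$ in total, for any radius $R$ of the class. In particular, a token $f$ starts a cascade with length at most $R_f/4$ and gains less than $R_f/64$. This maintains the bound $|f|\leq R_f/3$.

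\emph{Charging.} Let $e$ be the last pivot of a cascade, so that $p_e$ holds no token just before the last step. We charge the total cost of the cascade as follows.
\begin{description}
\item[Case 1: $e$ is unmarked and $|e|\geq R_e/8$.] The token $e$ is retired. The cost is at most $R_e/64$, and we charge it to $e$.
\item[Case 2: $e$ is unmarked and $|e|<R_e/8$.] The cost is at most $R_e/8+R_e/64$, and we charge it to $e$. Since $e$ becomes marked, this happens at most once for $e$, and Case 1 never applies to it.
\item[Case 3: $e$ is marked.] The cost is at most $R_e/3+R_e/64\leq R_e/2$. The point $p_e$ received a token when $e$ was marked, and a point can become empty only through a retirement. Let $f$ be the last token retired while held by $p_e$. By (iv) the cost is at most $R_f/64$, and we charge it to $f$. After this step $p_e$ holds a token again, so $f$ receives at most one such charge.
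\end{description}
For a token $e$, take its length at retirement, and subtract its initial length $R_e/32$ and all its charges. If it is retired in Case 1, the result is at least $(\frac18-\frac1{32}-\frac1{64}-\frac1{64})R_e=R_e/16$. Otherwise it is at least $(\frac14-\frac1{32}-\frac18-\frac1{64}-\frac1{64})R_e=R_e/16$.

The total length of the existing tokens starts and ends at zero. Apart from creations, passes and retirements, it changes only through the motion of the points. Each point owns at most one token and holds at most one, so the motion adds at most $2L$. Hence $\sum_eR_e/16\leq2L$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:variation}]
By reversing time, it suffices to bound the terms $(b_t(p)-64b_s(p))^+$. Split the particles into identical copies of a common mass $1/N$, with $N\geq2$. This changes neither side of the claim. Embed $X$ isometrically in $\ell_\infty^{|X|}$, and let the particles move linearly between consecutive times. Sample each particle independently with probability $1/N$. The expected total length of the sampled trajectories is $M$.

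Fix $p$ and $[s,t]\in\calI_p$, and condition on $p$ being sampled. For $\tau\in\{s,t\}$, let $\nu_\tau$ be the distance at time $\tau$ from $p$ to the nearest other sampled particle, or $\infty$ if there is none. Let $g_\tau(r)=(1.6-y^{(\tau)}(B(p_\tau,r)))^+$, and let $r^*$ be the least $r$ with $g_t(r)=0$. Put $R=\min\{\nu_t,r^*\}$. If $R>0$ and $\nu_s\leq R/64$, we record the separation of $p$ with interval $[s,t]$ and radius $R$.

Fix $r<r^*$. Let $J_t$ be the set of particles in $B(p_t,r)$ at time $t$, and let $J_s$ be the set of particles in $B(p_s,r/64)$ at time $s$. Both contain $p$. We have $|J_t|<1.6N$ and $|J_s\setminus J_t|\geq uN$, where $u=(g_t(r)-g_s(r/64))^+\leq1.6$. Suppose that no particle of $J_t\setminus\{p\}$ is sampled and some particle of $J_s\setminus J_t$ is. Then we record a separation with $R>r$. These two events are independent, so this has probability at least
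\[
(1-1/N)^{1.6N}\,(1-e^{-u})\geq\frac1{16}\cdot\frac u3.
\]
Integrate over $r<r^*$, and recall that $g_t$ vanishes from $r^*$ on. The expected recorded radius is at least
\[
\frac1{48}\left(\int_0^\infty g_t(r)\,dr-64\int_0^\infty g_s(r)\,dr\right)^+=\frac1{30}\big(b_t(p)-64b_s(p)\big)^+.
\]
Each $p$ is sampled with probability $\mu(p)=1/N$. By Lemma~\ref{lem:separation}, the expected total recorded radius is at most $340M$. So the sum in question is at most $30\cdot340M$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rep}]
For $u\in B(c,\lambda)$, let $f_t(u)$ be the minimum of $\sum_{p\in H_t}\xi_p\,d(u,p_t)$ subject to $0\leq\xi_p\leq\mu(p)$ and $\sum_p\xi_p=0.85$. Mass that leaves the set can be replaced at a cost of at most $2\lambda$ per unit, so $|f_t(u)-f_{t+1}(u)|\leq2\Delta_t$. By Markov's inequality, the particles of $H_t$ within $20f_t(u)$ of $u$ have mass at least $0.8$. Since $\mu(H_t)<1.6$, any two subsets of $H_t$ of mass at least $0.8$ intersect.

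We divide time into stages. At the first time $s$ of a stage, let $o$ minimize $f_s$ over $B(c,\lambda)$, and let $F=f_s(o)\leq f_s(c)\leq\lambda$. The stage consists of the times $t\geq s$ with $\sum_{s\leq\tau<t}\Delta_\tau\leq F/4$. Throughout the stage, $\min_uf_t(u)\geq F/2$ and $f_t(o)\leq2F$.

Let $\Delta\leq F/4$ be the sum of $\Delta_\tau$ over the moves inside the stage. Define the \emph{expense} of $p\in H_s$ as the distance it travels in the stage before it first leaves the sets $H_t$, plus $\lambda$ if it leaves during the stage. The mass-weighted sum of the expenses is at most $\Delta$. So among the particles of $H_s$ within $20F$ of $o$, one has expense at most $\Delta/0.8\leq F/3.2<\lambda$. This particle does not leave during the stage, and it stays within $21F$ of $o$. Let $u_t$ be its position. Inside the stage, $u_t$ travels $O(\Delta)$.

Suppose that at a time $t$ of the stage, the particles of $H_t$ in $B(v,r)$ have mass at least $0.85$. At the position of any one of them $f_t\leq2r$, so $F\leq4r$. One of them also lies within $20f_t(o)\leq40F$ of $o$. Hence $d(v,u_t)\leq r+61F\leq245r$.

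Finally, suppose that the next stage starts at time $s'$, with parameters $o'$ and $F'$. Let $\Delta'=\sum_{s\leq\tau<s'}\Delta_\tau>F/4$. Then $F'\leq f_{s'}(o)\leq F+2\Delta'\leq6\Delta'$. So the balls of radius $120\Delta'$ around $o$ and $o'$ share a particle of $H_{s'}$, and
\[
d(u_{s'-1},u_{s'})\leq21F+240\Delta'+20F'=O(\Delta').
\]
Summing over the stages proves the lemma.
\end{proof}

\section{The hardness of approximating \dom for unbounded \texorpdfstring{$T$}{T}}\label{sec:hard}

An instance of Label Cover is a bipartite graph $(U\cup V,E)$ with an alphabet $\Sigma$ and a map $\pi_e:\Sigma\to\Sigma$ for each edge. A labeling of the vertices satisfies $e=(u,v)$ if $\pi_e$ maps the label of $u$ to the label of $v$. For every $\eta>0$ there is an alphabet, with $|\Sigma|\geq2$, for which it is NP-hard to distinguish instances where some labeling satisfies all edges from instances where every labeling satisfies at most $\eta|E|$ edges \cite{almss,raz}.

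\begin{theorem}\label{thm:hard}
For every constant $\alpha\geq1$ there is a constant $\gamma$ for which \emph{\dom}, with $T$ part of the input, is NP-hard to approximate within $\alpha$. This holds even if $F_t=X$ and $w_t=(1,0,\dots,0)$ for all $t$.
\end{theorem}
\begin{proof}
Take a Label Cover instance with $\eta<1/(72\alpha^2)$. Let $\gamma=\lceil12\alpha\rceil$, $Z=3\alpha\gamma|E|$ and $W=\lfloor Z\rfloor+1$. The space is $X=E\times\Sigma$, and the points with first coordinate $e$ form the \emph{cluster} of $e$. Distinct points are at distance $1$ within a cluster and at distance $W$ otherwise. For $e=(u,v)$, the point $(e,a)$ \emph{proposes} the label $a$ to $u$ and the label $\pi_e(a)$ to $v$. Let $k=|E|(|\Sigma|-1)$, and fix $a_0\in\Sigma$.

In each of the first $W$ steps, the clients are the $k$ points $(e,a)$ with $a\neq a_0$. Then come $\gamma$ identical \emph{rounds}. For each vertex $u$ and label $a$, a round has $\deg(u)$ steps whose clients are the points that propose $a$ to $u$. Steps without clients are omitted. The construction has polynomial size.

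Suppose that some labeling satisfies all edges. Place the facilities on the clients during the first $W$ steps. Then move at most one facility in each cluster, so that the only uncovered point is the one that agrees with the labeling, and never move again. A step for $(u,a)$ costs at most $1$, and it costs $0$ unless $a$ is the label of $u$. The total cost is at most $\gamma|E|+\gamma\cdot2|E|=Z/\alpha$.

Conversely, suppose that some solution costs at most $Z$. One of the first $W$ steps has service cost zero, and no facility ever moves between clusters. So every cluster always has exactly $|\Sigma|-1$ facilities, and hence an uncovered point. Some round costs at most $Z/\gamma=3\alpha|E|$, including the movement inside it. In this round at most $3\alpha|E|/\gamma\leq|E|/4$ clusters see any movement. In each other cluster, choose a point that is uncovered throughout the round.

Let $L_u$ be the set of labels that the chosen points propose to $u$. Every step for $(u,a)$ with $a\in L_u$ costs at least $1$, so
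\[
\sum_{(u,v)\in E}\big(|L_u|+|L_v|\big)=\sum_{u\in U\cup V}\deg(u)\,|L_u|\leq3\alpha|E|.
\]
Thus at most $|E|/4$ edges have $|L_u|+|L_v|>12\alpha$. At least $|E|/2$ edges therefore have a chosen point and satisfy $|L_u||L_v|\leq36\alpha^2$. Give each vertex $u$ a uniformly random label from $L_u$, or any label if $L_u$ is empty. In expectation, at least $|E|/(72\alpha^2)>\eta|E|$ edges are satisfied. So an $\alpha$-approximation distinguishes the two kinds of instances.
\end{proof}

\section{Future work}\label{sec:future}

We have not determined the best approximation factor for $T$-\dom. It is at least $3$ unless $\mathrm{P=NP}$, because the problem contains $k$-supplier \cite{hs}, and our upper bound for $T\geq3$ is far larger. A moderate constant would probably need a tighter version of Lemma~\ref{lem:consolidate}. Two other questions remain.
\begin{itemize}
\item Our rounding sees the whole fractional solution in advance. Does Theorem~\ref{thm:round} hold online? This would be useful for stochastic $k$-server with correlated requests \cite{dehghani}.
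\item For general weights our running time is $|X|^{O(T)}\cdot\poly$. Can a constant factor be achieved in time $f(T)\cdot\poly$, as it can for the $k$-center objective?
\end{itemize}

\end{document}
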